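\documentclass[prb,twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb,bm,tikz}
\newcommand{\Eg}{{\overline E}_g}
\newcommand{\dv}{\mathop{\rm div}\nolimits}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Midgap states of a quantum anomalous Hall insulator due to labyrinth fluctuations of the gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Randomly placed magnetic dopants make the gap of a quantum anomalous Hall insulator fluctuate around its average, $\Eg$. The states near the gap center have been attributed to ring-shaped gap reversals, which give $\ln N(E)\propto-(\Eg/|E|)\ln(\Eg/|E|)$. We prove that rings are not optimal and that the logarithm is absent: the minimal instanton action is bounded from above and from below by constant multiples of $\Eg/|E|$. The upper bound comes from a labyrinth, in which the domain wall is a Hilbert curve with hierarchically widened corridors. The lower bound holds for fluctuations of any shape and follows from a parity rule for the streamlines of the current. For weak disorder with a finite correlation radius, we prove the same law for the averaged number of states without a saddle-point approximation. At any strength of such disorder, the number of states within $(-E,E)$ is at most linear in $E$.
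\end{abstract}
\maketitle

\begin{figure}
\begin{tikzpicture}[scale=0.3]
\draw[thick,fill=gray!35] (4,0)--(4,4)--(5,4)--(5,5)--(4,5)--(4,8)--(5,8)--(5,7)--(7,7)--(7,8)--(8,8)--(8,5)--(7,5)--(7,4)--(11,4)--(11,5)--(12,5)--(12,4)--(15,4)--(15,5)--(14,5)--(14,7)--(15,7)--(15,8)--(12,8)--(12,7)--(11,7)--(11,12)--(12,12)--(12,11)--(15,11)--(15,12)--(14,12)--(14,14)--(15,14)--(15,15)--(12,15)--(12,14)--(11,14)--(11,15)--(7,15)--(7,14)--(8,14)--(8,11)--(7,11)--(7,12)--(5,12)--(5,11)--(4,11)--(4,14)--(5,14)--(5,15)--(4,15)--(4,19)--(19,19)--(19,0)--cycle;
\draw[dashed] (4,0)--(0,0)--(0,19)--(4,19);
\node at (2.3,9.5) {$M>0$};
\node at (11.5,2) {$M<0$};
\node at (4.8,17) {$\Gamma$};
\end{tikzpicture}
\caption{Labyrinth of order $G=3$ in the square $R$. The gap is reversed in the shaded region. A corridor that divides a block of $4^n$ nodes of the wall, $\Gamma$, has width $wn$.}
\label{fig}
\end{figure}

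\noindent{\em Introduction.}
A line on which the gap of a two-dimensional Dirac spectrum changes sign carries a chiral mode. Modes of this kind underlie the quantum anomalous Hall effect (QAH) in magnetically doped films.\cite{Yu,Chang,Bestwick} Since the dopants are placed at random, the gap is random as well. A rare fluctuation can reverse it in a finite region, and the mode that encircles this region then produces levels deep inside the gap.

Yue and Raikh\cite{YR} studied these levels by the instanton approach.\cite{Halperin,Zittartz} Assuming azimuthal symmetry, they found that a level $E$ near the gap center is created by a narrow ring, and that
\begin{equation}
\label{YR}
\ln N(E)\propto-\frac{\Eg}{|E|}\ln\frac{\Eg}{|E|}.
\end{equation}
Inclusions in which the gap merely closes give the faster decay $\ln N\propto-E^{-2}$.\cite{OB}

Recently Gontier and Van Den Bosch\cite{GV} considered the same extremal problem without any symmetry assumption. They minimized the lowest positive level over gap fluctuations with $L^q$ norm at most $\alpha$, for $q>2$. They proved that the minimum, $\Lambda(\alpha)$, is attained by a bounded fluctuation, that it is positive, and that it tends to zero as $\alpha\to\infty$. These statements give no rate of decay. They also reported numerical evidence that the minimizers can be flower-shaped rather than radial.

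In the present paper we determine the rate and prove that the radial symmetry is broken. We find that the logarithm in Eq.~(\ref{YR}) is a consequence of the symmetry assumption. It is removed by folding the domain wall into a labyrinth, Fig.~\ref{fig}, and no other shape does better by more than a constant factor. We then establish the resulting law for the disorder average itself.

\noindent{\em Instanton approach.}
We use the Hamiltonian from which Eq.~(\ref{YR}) was derived, $A\,\bm\sigma\cdot\hat{\bf k}+(\Eg+\Delta)\sigma_z$. Measuring energies in units of $\Eg$ and lengths in units of $A/\Eg$, we have
\begin{equation}
\label{h}
\hat h=-i\sigma_x\partial_x-i\sigma_y\partial_y+M({\bf r})\sigma_z,\quad M=1+\Delta.
\end{equation}
For Gaussian white noise of strength $\gamma$, a fluctuation has the weight $\exp[-\frac1{2\nu}\int\Delta^2d{\bf r}]$, where $\nu=\gamma/A^2$. With $\ve=|E|/\Eg$, the instanton estimate reads $N(E)\propto\exp[-S_2(\ve)/2\nu]$, where
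\begin{equation}
S_q(\ve)=\inf\Big\{\int|\Delta|^qd{\bf r}:\ \ve\text{ is an eigenvalue of }\hat h\Big\}.
\end{equation}
The infimum is over bounded real $\Delta\in L^q$. Below, $c$ and $C$ denote positive constants that may change from line to line, $\|\cdot\|$ is the $L^2$ norm, and $f_\pm=\max(\pm f,0)$.

Our main result is that, for all $0<\ve<1$ and $q\ge2$,
\begin{equation}
\label{main}
\frac{\pi}{4}\,\frac{(1-\ve)^q}{\ve}\le S_q(\ve)\le\frac{2^qC}{\ve},
\end{equation}
with an absolute constant $C$. Thus Eq.~(\ref{YR}) is replaced by
\begin{equation}
\label{result}
N(E)\propto\exp\Big[-\kappa\Big(\frac{A^2}{\gamma}\Big)\frac{\Eg}{|E|}\Big],
\end{equation}
where $\kappa=\ve S_2/2$ stays between $\pi(1-\ve)^2/8$ and a constant. If only azimuthally symmetric $\Delta$ are allowed, the infimum is parametrically larger. We show in Supplemental Sec.~C that, as $\ve\to0$,
\begin{equation}
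\label{radial}
S_q^{\rm rad}(\ve)\ge\Big[\frac{\pi q^q}{(q-1)^{q-1}}-o(1)\Big]\frac1\ve\ln\frac1\ve .
\end{equation}

\noindent{\em Lower bound on the action.}
Every spinor can be written uniquely as $\Psi=\xi_u+i\xi_v$, where $u$ and $v$ are complex functions and
\begin{equation}
\xi_u=\frac1{\sqrt2}\begin{pmatrix}e^{i\pi/4}u\\ e^{-i\pi/4}u^*\end{pmatrix}.
\end{equation}
Introduce the real-linear operator
\begin{equation}
Du=(\partial_x+i\partial_y)u-Mu^*.
\end{equation}
Substitution gives $\hat h\xi_u=i\xi_{i(Du)^*}$. Hence, at every point,
\begin{equation}
\label{norms}
|\Psi|^2=|u|^2+|v|^2,\quad|\hat h\Psi|^2=|Du|^2+|Dv|^2.
\end{equation}
The map $v\to-v$ reverses the energy, so the spectrum is symmetric.

With $u$ we associate two orthogonal vector fields, both of magnitude $p=|u|^2$,
\begin{equation}
{\bf J}=({\rm Im}\,u^2,\,{\rm Re}\,u^2),\quad{\bf V}=({\rm Re}\,u^2,\,-{\rm Im}\,u^2).
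\end{equation}
Up to a sign, ${\bf J}$ is the current carried by $\xi_u$. The identity $(\partial_x+i\partial_y)u^2=2Mp+2uDu$ is equivalent to
\begin{equation}
\label{div}
\dv{\bf V}=2Mp+2{\rm Re}(uDu),\quad\dv{\bf J}=2{\rm Im}(uDu).
\end{equation}

Let $u$ be any smooth function with compact support. In the region $u\neq0$ the following parity rule holds: {\em no streamline of ${\bf J}$ or ${\bf V}$ is closed, and a streamline of ${\bf J}$ meets a streamline of ${\bf V}$ at most once.}

Indeed, since the fields are built from $u^2$, their direction rotates by a multiple of $4\pi$ along any closed contour on which $u\ne0$. Along a closed streamline it would rotate by $\pm2\pi$. If two streamlines met twice, they would contain two arcs forming a simple closed contour with two right-angle corners. On each arc the fields make a fixed angle with the tangent. By the theorem of turning tangents they would rotate by $\pm2\pi\pm\frac\pi2\pm\frac\pi2$, which is never a multiple of $4\pi$.

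It follows that all the current flows from sources to sinks. In Supplemental Sec.~A we construct a measure $\mu$ on arcs ${\cal C}$ of the streamlines of ${\bf J}$ such that
\begin{equation}
\label{mu}
\int d\mu=F\equiv\int|{\rm Im}(uDu)|\,d{\bf r},\quad\int|{\cal C}|\,d\mu=\int p\,d{\bf r},
\end{equation}
where $|{\cal C}|$ is the length. We also show there that, for any smooth real $\zeta$ vanishing outside an open set $O$,
\begin{equation}
\label{key}
\int\zeta^2p^2d{\bf r}\le F_O\int[\dv(\zeta^2{\bf V})]_-\,d{\bf r},
\end{equation}
where $F_O\le F$ is the measure of the arcs that meet $O$. The left side counts the crossings of the two families of streamlines, and the right side bounds the number of pairs that can cross. For $\zeta=1$, Eqs.~(\ref{div}) and (\ref{key}) give
\begin{equation}
\label{global}
\int p^2d{\bf r}\le2F\int\big(M_-p+|uDu|\big)d{\bf r}.
\end{equation}
For bounded $M$, this extends by density to all $u\in H^1$.

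Now let $\hat h\Psi=\ve\Psi$, so that $Du=i\ve v^*$. Orthogonality of $\Psi$ to its partner at energy $-\ve$ gives $\|u\|=\|v\|$, and we normalize both to $1$. Multiplying $\Psi$ by $e^{i\beta}$ changes ${\rm Re}(uv^*)$ into
\[
\tfrac12(|u|^2-|v|^2)\sin2\beta+{\rm Re}(uv^*)\cos2\beta .
\]
The modulus of this expression, averaged over $\beta$, is at most $(|u|^2+|v|^2)/\pi$. We may therefore choose the phase so that $F=\ve\int|{\rm Re}(uv^*)|\,d{\bf r}\le2\ve/\pi$.

Put $Y=\int\Delta_-p\,d{\bf r}$. Integrating the first of Eqs.~(\ref{div}) gives $\int Mp\,d{\bf r}\le\ve$, whence $Y\ge1-\ve$. We apply the H\"older inequality with $\int p\,d{\bf r}=1$, and then Eq.~(\ref{global}) with $M_-\le\Delta_-$:
\begin{equation}
Y^q\le\int|\Delta|^qd{\bf r}\int p^2d{\bf r}\le\frac{4\ve}{\pi}(Y+\ve)\int|\Delta|^qd{\bf r}.
\end{equation}
Since $Y^q/(Y+\ve)$ increases with $Y$, the lower bound in Eq.~(\ref{main}) follows.

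\noindent{\em Labyrinth fluctuation.}
The construction is motivated by the following picture, on which the proof does not rely. A chiral mode has a level at $\ve$ when its wall has length $\sim1/\ve$. In a ring, two such walls face each other everywhere, and suppressing the tunneling between them requires a width $\sim\ln(1/\ve)$. However, tunneling that short-circuits a piece of wall of length $l$ is already harmless at a width $\sim\ln l$. In a space-filling curve most neighboring pieces are also close along the curve, so the average width can remain finite.

Fix integers $G\ge2$ and $w\ge2$. Draw the lines $x=X_i$ and $y=X_j$, with $0\le i,j\le2^G+1$, where
\begin{equation}
X_0=0,\qquad X_{i+1}-X_i=wn_i .
\end{equation}
For $0<i<2^G$, let $n_i-1$ be the exponent of $2$ in $i$. For the two margins, set $n_0=n_{2^G}=G+1$. We call the strip between consecutive lines a corridor of rank $n_i$. The lines divide a square, $R$, into rectangular faces. The side of $R$ is
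\begin{equation}
\label{L}
L=w(2^{G+1}+G)\le3w\,2^G .
\end{equation}
There are $K=4^G$ interior nodes $(i,j)$. A dyadic square of $2^n\times2^n$ of them is called a block of level $n$. Its four quarters are separated by a cross of two corridors of rank $n$, and the corridors surrounding it have higher rank.

Join the interior nodes by the Hilbert path\cite{Sagan} from $(1,1)$ to $(1,2^G)$. This path steps between nearest neighbors and visits the nodes of each block consecutively. Prolong it vertically to the bottom and top sides of $R$, and call the resulting wall $\Gamma$.

In Supplemental Sec.~B we prove the following. {\em Given $0<m_0\le m_1$, there exist $w$ and $C$, independent of $G$, with this property. If $m_0\le|M|\le m_1$ in $R$, with $M>0$ to the left of $\Gamma$ and $M<0$ to the right, then there is a nonzero $u\in H^1_0(R)$ with}
\begin{equation}
\label{trial}
\|Du\|\le C\,4^{-G}\|u\| .
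\end{equation}
No fine tuning of $M$ is required.

Take $M=-1$ in the right part of $R$ and $M=1$ elsewhere, and choose the smallest $G$ for which $C4^{-G}\le\ve$. By Eq.~(\ref{L}), $\int|\Delta|^qd{\bf r}\le2^qL^2\le2^qC/\ve$. By Eqs.~(\ref{norms}) and (\ref{trial}), $\hat h$ has spectrum in $[-\ve,\ve]$. Now replace $\Delta$ by $t\Delta$ with $0\le t\le1$. The distance from zero to the spectrum is continuous in $t$ and equals $1$ at $t=0$, so it equals $\ve$ at some $t$. The essential spectrum remains at $|E|\ge1$, so $\ve$ is then an eigenvalue. This proves the upper bound in Eq.~(\ref{main}).

\noindent{\em Averaged density of states.}
The instanton estimate ignores the entropy of the fluctuations, which is extensive in the length of the wall. To go beyond it, we average the white noise over unit cells, $Q$. Then $\Delta$ takes independent Gaussian values $\Delta_Q$, with zero mean and variance $\nu$. Let $\Pi$ be the spectral projector of $\hat h$ on $[-\ve,\ve]$, and let $1_Q$ be the indicator of $Q$. The averaged number of states per cell in this interval is
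\begin{equation}
{\cal N}(\ve)=\langle\tau(Q)\rangle,\qquad\tau(Q)={\rm Tr}\,(1_Q\Pi1_Q).
\end{equation}
In Supplemental Sec.~D we prove that there are absolute positive constants $\nu_0$, $\ve_0$, $c$, $C$ such that
\begin{equation}
\label{tail}
e^{-C/(\nu\ve)}\le{\cal N}(\ve)\le e^{-c/(\nu\ve)}
\end{equation}
for all $0<\nu\le\nu_0$ and $0<\ve\le\ve_0$. In particular, the law holds as $\ve\to0$ at fixed disorder.

The same section gives a bound for each realization. For any locally bounded real $M$ and $\ve\le1$,
\begin{equation}
\label{linear}
\tau(Q)\le C(1+{\widehat M}_Q)^5\,\ve ,
\end{equation}
where ${\widehat M}_Q$ is the supremum of $|M|$ over the $7\times7$ square centered on $Q$. Thus ${\cal N}(\ve)=O(\ve)$ for any stationary disorder with $\langle{\widehat M}_Q^5\rangle<\infty$, whatever its strength and mean.

\noindent{\em Discussion.}
The semi-hard gap predicted in Ref.~\onlinecite{YR} exists, but it is softer than Eq.~(\ref{YR}) by a logarithmic factor in the exponent. For $q=2$ the coefficient in Eq.~(\ref{radial}) is $4\pi$. This matches a fully reversed ring of radius $1/(2\ve)$ and width $\ln(1/\ve)$, as allowed by the level formula in the supplement of Ref.~\onlinecite{YR}. The estimate of the conductivity in that supplement neglects the energy dependence of the logarithm, so it starts from the form obtained here.

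For the problem of Ref.~\onlinecite{GV} in two dimensions, with $q>2$ and unit mass, Eq.~(\ref{main}) gives
\begin{equation}
\frac\pi4\big(1-\Lambda(\alpha)\big)^q\alpha^{-q}\le\Lambda(\alpha)\le2^qC\alpha^{-q}.
\end{equation}
By Eq.~(\ref{radial}), a radial minimizer would require $\alpha^q\Lambda\ge c\ln(1/\Lambda)$. Therefore no minimizer is radial when $\alpha$ is large.

Equation~(\ref{linear}) bears on the strong-disorder limit, which Ref.~\onlinecite{YR} left open. It excludes the logarithmic divergence of the density of states that characterizes a thermal metal.\cite{BSZ} It also excludes the power-law divergence found in the Griffiths phase of related lattice models.\cite{Mildenberger} This agrees with the absence of a metallic phase in simulations with a smooth random gap.\cite{Bardarson}

Several questions remain open. We have not found the sharp value of $\kappa$, nor shown that it has a limit as $\ve\to0$. The labyrinth is optimal only up to a constant, and we have not located the energy below which it beats the ring. Equation~(\ref{tail}) concerns disorder with a finite correlation radius; for strict white noise we have determined only the instanton exponent. The value of $\nu_0$ given by the proof is far below the experimental estimate\cite{YR} $\nu\approx0.5$. Finally, our arguments do not cover a $k^2$ term in the Hamiltonian or non-magnetic disorder.

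\section*{Supplemental material}

\subsection{Decomposition of the current into streamlines}

The decomposition is an elementary case of that of Smirnov.\cite{Smirnov} The parity rule is what removes its circulating part. For real $u$, the inequality obtained below reduces to Gagliardo's inequality $\int f^2\le\frac14\int|\partial_xf|\int|\partial_yf|$.

Let $U=\{u\ne0\}$, and let $\phi_t$ be the flow of ${\bf J}$. Every trajectory eventually leaves any compact subset of $U$ for good. Otherwise it would accumulate at a point of $U$ and would cross the streamline of ${\bf V}$ through that point infinitely many times.

To define $\mu$, start arcs with density $(\dv{\bf J})_+$, let them follow the flow, and terminate them at the rate $k=(\dv{\bf J})_-$. Since $\int\dv{\bf J}\,d{\bf r}=0$, the total measure is $\frac12\int|\dv{\bf J}|\,d{\bf r}=F$. For $0\le f\in C_c^\infty(U)$ put
\begin{align}
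g_t({\bf r})&=f(\phi_t{\bf r})\exp\Big[-\int_0^tk(\phi_s{\bf r})\,ds\Big],\nonumber\\
T_t({\bf r})&=\int_0^tg_s({\bf r})\,ds .
\end{align}
The function $T_t$ is Lipschitz and obeys ${\bf J}\cdot\nabla T_t=kT_t-f+g_t$. Integration by parts gives
\[
\int f\,d{\bf r}=\int T_t\,(\dv{\bf J})_+\,d{\bf r}+\int g_t\,d{\bf r}.
\]
As $t\to\infty$, the last term vanishes by dominated convergence, and we obtain
\begin{equation}
\label{occ}
\int f\,d{\bf r}=\int d\mu({\cal C})\int_{\cal C}f\,dt .
\end{equation}
This is an equality of two measures on $U$, so it holds for all measurable $f\ge0$. Since the length element is $ds=p\,dt$, the choice $f=p$ gives Eq.~(\ref{mu}).

Let ${\cal C}'\subset O\cap U$ be a compact arc of a streamline of ${\bf V}$. Consider the set swept by $\phi_t{\cal C}'$ for $|t|<t_0$. For small $t_0$ it lies in $O$ and has area $2t_0[\int_{{\cal C}'}p\,ds+o(1)]$. By the parity rule, each trajectory spends a time of at most $2t_0$ in it. Taking $f$ in Eq.~(\ref{occ}) to be its indicator and letting $t_0\to0$, we get
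\begin{equation}
\label{flux}
\int_{{\cal C}'}p\,ds\le F_O .
\end{equation}
Non-compact arcs follow by monotone convergence.

The field $\zeta^2{\bf V}$ is the field ${\bf J}$ of the function $e^{i\pi/4}\zeta u$. It therefore has its own measure $\mu'$, of total mass $\int[\dv(\zeta^2{\bf V})]_-d{\bf r}$, carried by arcs of streamlines of ${\bf V}$ in $O\cap U$. For this field, Eq.~(\ref{occ}) with $f=\zeta^2p^2$ reads
\[
\int\zeta^2p^2d{\bf r}=\int d\mu'({\cal C}')\int_{{\cal C}'}p\,ds .
\]
Together with Eq.~(\ref{flux}), this proves Eq.~(\ref{key}).

\subsection{Low level in a labyrinth}

We construct an exact solution of $Du_0=0$ in $R$ and multiply it by an envelope that varies slowly along $\Gamma$. The exponential form of $u_0$ is borrowed from the Bers--Vekua theory.\cite{Vekua} The primitive $\Phi$ of $u_0^2$, and the equation that it obeys, are known from the theory of the massive Ising model.\cite{Park,CIM} In this section the constants depend only on $m_0$ and $m_1$.

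\noindent{\em Exact solution.}
The problem
\begin{equation}
\nabla^2\theta=-\partial_x(M\sin2\theta)-\partial_y(M\cos2\theta),\quad\theta\in H^1_0(R),
\end{equation}
has a solution by the Schauder fixed-point theorem. Indeed, inserting a given $\theta\in L^2$ into the right side and solving the Dirichlet problem defines a continuous map of $L^2$ into a bounded subset of $H_0^1$. The equation is the compatibility condition for
\begin{equation}
\partial_xa=\partial_y\theta+M\cos2\theta,\quad\partial_ya=-\partial_x\theta-M\sin2\theta .
\end{equation}
These relations state that $u_0=e^{a+i\theta}$ satisfies $Du_0=0$.

They persist under reflection in the sides of $R$ if $\theta$ is continued oddly, $a$ evenly, and $M$ evenly across the horizontal sides and oddly across the vertical ones. Since $(\partial_x+i\partial_y)(a+i\theta)$ is bounded, $a+i\theta$ is continuous. Thus $u_0$ has no zeros and is positive on $\partial R$.

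From now on $p=|u_0|^2$. By Eq.~(\ref{div}), ${\bf V}=\nabla\Phi$ with $\Phi\in C^1$, and
\begin{equation}
\label{Phi}
|\nabla\Phi|=p>0,\qquad\nabla^2\Phi=2Mp .
\end{equation}
On $\partial R$ we have $\nabla\Phi=(p,0)$. Hence $\Phi$ is constant on the vertical sides and increases along the horizontal ones, and it has no interior extrema. We normalize $u_0$ so that $\Phi=0$ on the left side and $\Phi=1$ on the right. Then $0\le\Phi\le1$ in $R$, and $|\Phi|\le2$ in the adjacent reflected squares.

\noindent{\em Decay away from the wall.}
Let ${\cal B}_t$ be the disk of radius $t$ centered at ${\bf r}\in R$. Take a cutoff $\zeta$ equal to $1$ on ${\cal B}_1$ and supported in ${\cal B}_2$. Multiplying the second of Eqs.~(\ref{Phi}) by $\zeta^2\Phi$ and integrating, we get $\|\zeta p\|\le4(m_1\|\zeta\|+\|\nabla\zeta\|)$. The interior elliptic estimate for $Du_0=0$, combined with the reflection symmetry of $p$, then gives
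\begin{equation}
p({\bf r})\le CI(1)\le C,\qquad I(t)\equiv\int_{{\cal B}_t\cap R}p\,d{\bf r}.
\end{equation}

Let $d=d({\bf r})$ be the distance to $\Gamma$, and let ${\bf r}$ lie to the left of $\Gamma$. For $t<d$, the set ${\cal B}_t\cap R$ lies in the region $M\ge m_0$. The outward derivative of $\Phi$ is nonpositive on the parts of $\partial R$ that this set touches. The divergence theorem therefore gives $2m_0I(t)\le I'(t)$. To the right of $\Gamma$, the same argument applies to $-\Phi$. For $d\ge1$ it follows that $I(1)\le Cd^2e^{-2m_0d}$. Thus, everywhere in $R$,
\begin{equation}
\label{decay}
p({\bf r})\le Ce^{-m_0d({\bf r})}.
\end{equation}

\noindent{\em The current follows the wall.}
We claim that the following holds for large $w$, uniformly in $G$. At every point of a face at distance at least $(w-1)/2$ from the boundary of that face,
\begin{equation}
\label{sides}
\Phi\le\tfrac14\ \text{ left of }\Gamma,\qquad\Phi\ge\tfrac34\ \text{ right of }\Gamma .
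\end{equation}

Take a block of level $n$ and one corridor of its central cross. Keep the part of the corridor within the block, and prolong it at both ends by squares of side $wn$. These end squares fit inside faces of the surrounding corridors. The result is a rectangle of width $wn$ and length at most $w2^{n+2}$. The wall cuts it into smaller rectangles, which we call rooms of rank $n$. The rooms of rank $G+1$ are the left and right margins, and the parts of the top and bottom margins to the right of $\Gamma$. Every face lies in a room.

The wall visits the quarters of a block one after another. It therefore crosses three arms of the central cross once each and does not cross the fourth. Consequently, a room of rank $n\le G$ either contains an end square, or shares the central square with a room of the same rank that does. Each end square lies in a room of higher rank.

Define the spine of a room as the set of points at distance $wn/2$ from its boundary. From a point at distance $t$ from the boundary, the spine can be reached along a path on which this distance grows at a rate of at least $1/\sqrt2$. By Eq.~(\ref{decay}), $\Phi$ changes by at most $Ce^{-m_0t}$ on this path. Along the spine it changes by at most $Cw2^ne^{-m_0wn/2}$.

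Starting from the given point, go to the spine of its room. Continue to the center of an end square, changing rooms at the center of the cross if necessary. The point reached is at distance at least $wn/2$ from the boundary of a room of higher rank, and the step can be repeated. From a spine of rank $G+1$, a horizontal segment with $d\ge w(G+1)/2$ leads to a vertical side of $R$.

The whole path avoids $\Gamma$, so it ends on the left side of $R$ if and only if it starts to the left of $\Gamma$. It uses at most two rooms of each rank. The total change of $\Phi$ is thus at most
\begin{equation}
C\sum_{n\ge1}w\,2^ne^{-m_0wn/2}.
\end{equation}
We fix $w\ge6\ln4/m_0$ so large that this is below $1/4$. This proves Eq.~(\ref{sides}).

\noindent{\em Envelope.}
Number the interior nodes $k=1,\dots,K$ along $\Gamma$. Put $\chi_{ij}=\sin[\pi k/(K+1)]$ at these nodes and $\chi_{ij}=0$ at the boundary nodes. Within a block of level $n$ the values differ by at most $\pi4^n/K$. Let $\eta_i$ be the partition of unity with $\eta_i(X_i)=1$ that varies linearly in the middle third of each corridor and is constant elsewhere. Define
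\begin{equation}
\chi=\sum_{ij}\chi_{ij}\,\eta_i(x)\eta_j(y).
\end{equation}
This function vanishes on $\partial R$. We claim that
\begin{equation}
\label{grad}
|\nabla\chi|\le\frac{C}{wK}\,4^{3d/w}.
\end{equation}

The derivative $\partial_x\chi$ vanishes unless $x$ is in the middle third of a corridor, say corridor $i$, of rank $n$. There it is bounded by $3/w$ times the largest difference $|\chi_{i+1,j}-\chi_{ij}|$ over the rows with $\eta_j(y)>0$. This difference never exceeds $\pi4^n/K$, which settles the case $d\ge wn/3$.

If $d<wn/3$, the nearest point of $\Gamma$ lies on an edge that crosses the corridor, in some row $j_0$. Each horizontal corridor between the rows $j_0$ and $j$ has at least a third of its width between $X_{j_0}$ and $y$. Its rank is therefore at most $n'=\lfloor3d/w\rfloor\le G$. So the nodes $(i,j)$ and $(i,j_0)$ share a block of level $n'$, as do $(i+1,j)$ and $(i+1,j_0)$. The difference is then at most $\pi(1+2\cdot4^{n'})/K$.

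The argument for $\partial_y\chi$ is the same. It also covers the two end segments of $\Gamma$, because $\chi$ changes by at most $\pi/K$ along them and vanishes at all boundary nodes.

\noindent{\em Norms.}
Put $u=\chi u_0$. Since $\chi$ is real, $|Du|^2=|\nabla\chi|^2p$. Equations (\ref{L}), (\ref{decay}) and (\ref{grad}), with our choice of $w$, give
\begin{equation}
\|Du\|^2\le\frac{CL^2}{w^2K^2}\le\frac CK .
\end{equation}
At least $K/4$ edges of $\Gamma$ have $\chi_{ij}\ge1/\sqrt2$ at both ends. At the midpoint of each such edge, center a rectangle of size $1$ along the edge and $w$ across it. On this rectangle $\chi^2\ge1/8$. By Eq.~(\ref{sides}), $\Phi$ changes across it by at least $1/2$, so $\int p\,d{\bf r}\ge1/2$ over it. Almost every point is covered at most twice. Hence $\|u\|^2\ge K/128$, and Eq.~(\ref{trial}) follows.

\subsection{Azimuthally symmetric fluctuations}

Write the eigenspinor as $\rho^{-1/2}(if_1e^{im\varphi},f_2e^{i(m+1)\varphi})$, with $f_1$ and $f_2$ real. Put $k=m+\frac12$, $f=f_1+f_2$ and $g=f_1-f_2$. The radial equations become
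\begin{align}
f'&=Mf+(k/\rho-E)\,g,\nonumber\\
g'&=-Mg+(k/\rho+E)\,f .
\end{align}
By the symmetry $(k,E,g)\to(-k,-E,-g)$, we may assume that $k\ge\frac12$ and $E=\pm\ve$. The product $fg$ vanishes at the origin and increases for $\rho<\rho_0=k/\ve$. Hence $t=f/g$ is positive on $(0,\rho_0]$. It obeys
\begin{equation}
\label{riccati}
t'=2Mt+(k/\rho-E)-(k/\rho+E)t^2 .
\end{equation}

Fix $0<\eta<\frac12$, and put $\rho_1=(1-\eta)\rho_0$ and $T=\ve^{\eta-1}$. For $\rho\ge\rho_1$ we have $|k/\rho\pm E|\le3\ve$. We may assume that $\int_{\rho_1}^\infty|\Delta|^qd\rho\le C\ln(1/\ve)$, since otherwise Eq.~(\ref{radial}) already holds. By the H\"older inequality, the mean of $M$ is then at least $3/4$ on any interval beyond $\rho_1$ that is longer than $4^qC\ln(1/\ve)$. Let $\ve$ be small.

First, $t$ reaches $T$ somewhere on $[\rho_1,\rho_0]$. If it did not, we would have $t'\ge(2M-3\ve^\eta)t+k/\rho-\ve$ there. The source $k/\rho-\ve$ is nonnegative, and it is at least $\eta\ve/2$ on $[\rho_1,\rho_1+1]$. Integration would give $t(\rho_0)\ge\frac12\eta\ve\,e^{\eta\rho_0-1}>T$, a contradiction.

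Second, $|t|$ later drops to $1/T$. Otherwise $(\ln|f|)'\ge M-3\ve^\eta$ from that point on, and $f$ would grow exponentially.

Thus there is an interval beyond $\rho_1$ on which $|t|$ passes from $T$ to $1/T$ while staying between these values. On it, Eq.~(\ref{riccati}) gives $(\ln|t|)'\ge2(b+\Delta)$, where $b=1-3\ve^\eta$. The integral of $-\Delta-b$ over this interval is therefore at least $\ln T$. We now use the elementary inequality
\[
|\Delta|^q\ge\frac{q^qb^{q-1}}{(q-1)^{q-1}}\,(-\Delta-b)
\]
and the bound $2\pi\rho_1\ge\pi(1-\eta)/\ve$ to obtain
\begin{equation}
\int|\Delta|^qd{\bf r}\ge\frac{\pi q^qb^{q-1}}{(q-1)^{q-1}}\,\frac{(1-\eta)^2}{\ve}\ln\frac1\ve .
\end{equation}
Letting $\ve\to0$ and then $\eta\to0$ proves Eq.~(\ref{radial}).

\subsection{Bounds on the number of states}

For locally bounded $M$, smooth compactly supported spinors form a core of $\hat h$, by cutoff and mollification. Estimates for such spinors therefore extend by density. We denote by $Q_n$ the open $n\times n$ square centered on a cell $Q$.

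\noindent{\em Local estimate.}
In Eq.~(\ref{key}) take $O=Q_3$ and $0\le\zeta\le1$, with $\zeta=1$ on $Q$ and $\|\nabla\zeta\|\le3$. Put
\begin{gather*}
{\cal E}=\int|uDu|\,d{\bf r},\qquad{\cal E}_Q=\int_{Q_3}|uDu|\,d{\bf r},\\
m_Q^2=\int_{Q_3}M_-^2\,d{\bf r}.
\end{gather*}
Equation~(\ref{div}) gives $\|\zeta p\|^2\le2F_{Q_3}[(m_Q+3)\|\zeta p\|+{\cal E}_Q]$. Hence
\begin{equation}
\label{local}
\int_Qp\,d{\bf r}\le\|\zeta p\|\le2(m_Q+3)F_{Q_3}+\sqrt{2F_{Q_3}{\cal E}_Q}.
\end{equation}

\noindent{\em Arbitrary disorder.}
Both $F_{Q_3}$ and ${\cal E}_Q$ are at most ${\cal E}\le\|u\|\,\|Du\|$. With Eq.~(\ref{norms}), this gives $\int_Q|\Psi|^2d{\bf r}\le(2m_Q+8)\|\Psi\|\,\|\hat h\Psi\|$. In terms of the operator norm,
\begin{equation}
\label{op}
\|1_Q\Pi\|_\infty^2\le(2m_Q+8)\,\ve .
\end{equation}

To pass to the trace, let $\hat h_0$ be the Hamiltonian with $M=0$, and let $\|\cdot\|_r$ denote the Schatten norms. We have
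\[
(\hat h_0+i)\zeta\Pi=\zeta\Pi(\hat h+i)\Pi+\big([\hat h_0,\zeta]-\zeta M\sigma_z\big)\Pi .
\]
The Kato--Seiler--Simon inequality,\cite{Simon} $\|f({\bf r})g(\hat{\bf k})\|_4\le C\|f\|_{L^4}\|g\|_{L^4}$, shows that $1_Q(\hat h_0+i)^{-1}$ has a finite norm $\|\cdot\|_4$. The H\"older inequality for Schatten norms then yields
\[
\|1_Q\Pi\|_2\le C(1+{\widehat M}_Q)\|1_{Q_3}\Pi\|_4 .
\]
In the same way, $\|1_{Q_3}\Pi\|_4\le C(1+{\widehat M}_Q)\|1_{Q_5}\Pi\|_\infty$. Since $\tau(Q)=\|1_Q\Pi\|_2^2$, applying Eq.~(\ref{op}) to the cells of $Q_5$ proves Eq.~(\ref{linear}).

\noindent{\em Gap in a finite region.}
Now let $\Delta$ be constant on cells, and let $u$ be supported in a square $\Omega$ made of cells. Put $\delta=1/16000$ and
\begin{equation}
Z=\sup_{\cal A}\Big(\sum_{Q\in{\cal A}}\Delta_Q^2-\delta|{\cal A}|\Big)_+ .
\end{equation}
Here ${\cal A}$ runs over the finite edge-connected sets of cells that contain a cell of $\Omega$.

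Define $b_Q=(-\Delta_Q-\frac12)_+$. Then $M+b_Q\ge\frac12$ on $Q$, and both $b_Q$ and $b_Q^2$ are at most $\Delta_Q^2$. Multiplying Eq.~(\ref{local}) by $b_Q$, we get
\begin{align}
b_Q\int_Qp\,d{\bf r}&\le\big[2b_Q(m_Q+3)+\tfrac12b_Q^2\big]F_{Q_3}+{\cal E}_Q\nonumber\\
&\le9F_{Q_3}\sum_{Q'\subset Q_3}\Delta_{Q'}^2+{\cal E}_Q .
\end{align}
We sum over $Q$ and write each $F_{Q_3}$ as an integral over arcs.

The squares $Q_3$ met by an arc ${\cal C}$ make up a connected set of cells, and each of these cells belongs to at most nine such squares. Cutting ${\cal C}$ into pieces of length at most $1$ shows that the set has at most $49(1+|{\cal C}|)$ cells. Equation~(\ref{div}) gives $\int Mp\,d{\bf r}\le{\cal E}$, and $\sum_Q{\cal E}_Q=9{\cal E}$. Therefore
\begin{equation}
\frac12\int p\,d{\bf r}\le10{\cal E}+81\int d\mu\,\big[Z+49\delta(1+|{\cal C}|)\big].
\end{equation}
By Eq.~(\ref{mu}), the term with $|{\cal C}|$ is at most $\frac14\int p\,d{\bf r}$, and $\int d\mu\le{\cal E}$. Hence $\|u\|^2\le324(1+Z){\cal E}$. For every $\Psi\in H^1_0(\Omega)$ it follows that
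\begin{equation}
\label{gap}
\|\Psi\|\le324(1+Z)\|\hat h\Psi\| .
\end{equation}

The distribution of $Z$ is controlled by a Peierls count. At most $16^n$ connected sets of $n$ cells contain a given cell, and $\langle e^{\Delta_Q^2/4\nu}\rangle=\sqrt2$. Choose $\nu_0$ so that $16\sqrt2\,e^{-\delta/4\nu_0}=\frac12$. For $\nu\le\nu_0$ and $z\ge0$, the exponential Chebyshev inequality gives
\begin{equation}
\label{peierls}
{\rm Prob}(Z>z)\le|\Omega|\,e^{-z/4\nu}.
\end{equation}

\noindent{\em Upper bound in Eq.~(\ref{tail}).}
Let $\omega=\cos(\pi x/\ell)\cos(\pi y/\ell)$ on the square $|x|,|y|\le\ell/2$ and $\omega=0$ elsewhere, with $\ell=2\pi/\ve$. Then $\|\nabla\omega\|^2=\frac12\ve^2\|\omega\|^2$. Choose $\Omega$, of area at most $C\ell^2$, to contain the supports of all translates of $\omega$ by vectors of a unit cell. Put $z=(648\ve)^{-1}-1$.

Suppose that $Z\le z$. Apply Eq.~(\ref{gap}) to $\omega\Psi$, with $\Psi$ running over an orthonormal basis of the range of $\Pi$. This gives
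\[
\|\omega\Pi\|_2\le\frac1{2\ve}\Big(\|\omega\hat h\Pi\|_2+\big\||\nabla\omega|\Pi\big\|_2\Big).
\]
Since $\|\omega\hat h\Pi\|_2\le\ve\|\omega\Pi\|_2$, we obtain $\|\omega\Pi\|_2\le\ve^{-1}\||\nabla\omega|\Pi\|_2$. If instead $Z>z$, we use $\|\omega\Pi\|_2^2\le\tau(\Omega)$.

Averaging the squares of these bounds over the disorder and over the translates, we get
\begin{equation}
{\cal N}\|\omega\|^2\le\tfrac12{\cal N}\|\omega\|^2+\langle\tau(\Omega)^2\rangle^{1/2}\,{\rm Prob}(Z>z)^{1/2}.
\end{equation}
Here $\|\omega\|^2=\ell^2/4$, and $\langle\tau(\Omega)^2\rangle^{1/2}\le C\ve|\Omega|$ by Eq.~(\ref{linear}). With Eq.~(\ref{peierls}), we find ${\cal N}\le Ce^{-z/8\nu}$. For small $\ve$ this is the required bound.

\noindent{\em Lower bound in Eq.~(\ref{tail}).}
Take the labyrinth with $m_0=1$ and $m_1=2$, and with the smallest $G$ for which the coefficient in Eq.~(\ref{trial}) is at most $\ve/2$. It consists of $L^2\le C/\ve$ cells. Each cell has the required sign of $M$, with $1\le|M|\le2$, with probability at least $e^{-5/\nu}$.

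When all the cells do, the spinor $\Psi=\xi_u$ satisfies $\|(1-\Pi)\Psi\|\le\|\hat h\Psi\|/\ve\le\|\Psi\|/2$. Since $\Psi$ is supported in $R$, this implies $\tau(R)\ge3/4$. Thus
\begin{equation}
{\cal N}(\ve)\ge\frac{3}{4L^2}\,e^{-5L^2/\nu}\ge e^{-C/(\nu\ve)},
\end{equation}
which completes the proof of Eq.~(\ref{tail}).

\end{document}
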